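\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}

\DeclareMathOperator\id{id}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Sim{sim}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\h}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Lie}{\mathfrak L}

\title{Unitarizability and Mazur's rotation problem in the norm topology}
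\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Mazur's rotation problem for the norm topology: a Banach space is a Hilbert space as soon as the isometries within distance $1/4$ of the identity move one unit vector over a neighbourhood in the sphere. In particular, micro-transitive spaces are Hilbert spaces, which answers a question of Cabello S\'anchez, Dantas, Kadets, Kim, Lee and Mart\'in.\par
The question is treated as a similarity problem. We find a fixed point for the isometry group in the cone of positive invertible operators, with no amenability assumption, by means of the Jordan structure of its Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded group of operators on a Hilbert space is similar to a unitary group exactly when it fixes a point of the cone $P$ of positive invertible operators. Miglioli and Schlicht \cite{ms} studied similarity problems from this point of view. The two problems which motivated them have since been settled by OpenAI: that of Dixmier for discrete groups \cite{oai1} (see also \cite{ale}) and that of Kadison \cite{oai2}. By the first result, an assumption on an abstract discrete group guarantees a fixed point for all its bounded representations only if it implies amenability. Further fixed point theorems therefore have to use the way in which the group acts, as those for Hilbert-Schmidt perturbations in \cite{ms} do.\par

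The oldest question of this kind is Mazur's rotation problem, recorded in Banach's book \cite{banach}: must a separable Banach space be a Hilbert space if its isometry group is transitive on the unit sphere? It has two halves, both open (see the survey \cite{cfr}). The first asks whether the space is isomorphic to a Hilbert space. The second asks whether a bounded group of operators which is transitive on the rays of a Hilbert space fixes a point of $P$. Ferenczi and Rosendal \cite{fr} investigated the second half in connection with non-unitarizable representations. Positive answers are known when there are isometries close to the identity in rank, by work of Kalton and Wood \cite{kw} and Cabello S\'anchez \cite{cs1}.\par

By Effros' theorem \cite{effros}, in a separable transitive space nearby unit vectors are related by isometries which are close to the identity in the strong operator topology. Cabello S\'anchez, Dantas, Kadets, Kim, Lee and Mart\'in \cite{micro} called a Banach space \emph{micro-transitive} if this holds for the operator norm. They proved that such spaces are uniformly convex and uniformly smooth, and asked whether they are Hilbert spaces. See also \cite{cs2}.\par

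In the present article we answer this question, and we need only one neighbourhood of the identity. Our main result (Theorem \ref{main}) says that a Banach space $X$, separable or not, is a Hilbert space if for some unit vector $x$ the closure of
\[
\{gx : g \text{ is an isometry of } X,\ \|g-\id\|\leq 1/4\}
\]
is a neighbourhood of $x$ in the sphere. It follows that Mazur's problem has a positive answer whenever the rotations can be taken from a norm-separable set. We also obtain a new class of unitarizable groups, for which the distance from the identity to the fixed point set is exactly half the diameter of its orbit. Mazur's problem in its original form is not solved here.\par

Chapter 2 recalls what we need about the cone and about the Lie algebra of an isometry group. In Chapter 3 we reduce the problem to finding a large enough locally finite ideal in this Lie algebra. Chapter 4 shows that the Lie algebra contains either extremal elements or many commuting copies of $\mathfrak{su}(2)$. Here we borrow the use of inner ideals from Benkart \cite{benkart} and Zelmanov \cite{zel}, and the odd functional calculus from Kaup \cite{kaup}. In Chapter 5 we turn commuting copies of $\mathfrak{su}(2)$ into generators of finite rank, and we prove the theorem and its corollaries.

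\section{Preliminaries}

Banach spaces are real and of dimension at least two unless stated otherwise. We write $S_X$ for the unit sphere of $X$ and $G$ for its group of surjective linear isometries. For sets of operators, ``weakly'' refers to the weak operator topology.

\subsection{Fixed points in the cone}

Let $H$ be a bounded group of operators on a Hilbert space $\h$. It acts on $P$ by $h\cdot a=hah^*$, isometrically for the metric $d(a,b)=\|\log(a^{-1/2}ba^{-1/2})\|$. A point $a$ belongs to the fixed point set $P^H$ if and only if the inner product $\langle a^{-1}\cdot,\cdot\rangle$ is $H$-invariant.

Put $|H|=\sup_{h\in H}\|h\|$, and let $\Sim(H)$ be the infimum of $\|s\|\|s^{-1}\|$ over all $s$ for which $s^{-1}Hs$ is unitary. Clearly $|H|\leq\Sim(H)$. By \cite[Section 3]{ms},
\begin{equation}\label{msformula}
\diam(H\cdot\id)=2\log|H|,\qquad \dist(\id,P^H)=\log\Sim(H).
\end{equation}
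We denote by $C_H$ the weakly closed convex hull of $H\cdot\id$. It is an invariant, weakly compact subset of $P$.

\begin{rem}\label{transfix}
If $X$ is isomorphic to a Hilbert space, we fix an equivalent inner product and regard $G$ as a bounded group acting on $P$. If a subgroup of $G$ is transitive on $S_X$ and fixes a point of $P$, then the corresponding Hilbert norm is constant on $S_X$. So $X$ is a Hilbert space.
\end{rem}

\subsection{The Lie algebra of the isometry group}

The set
\[
\g=\{A\in\B(X): e^{tA}\in G \text{ for all } t\in\R\}
\]
is a real Lie algebra, invariant under conjugation by $G$. An operator $A$ belongs to $\g$ if and only if $f(Ax)=0$ whenever $\|f\|=\|x\|=f(x)=1$, see \cite{bd}. Hence $\g$ is weakly closed.

A finite dimensional subalgebra of $\g$ has a bounded adjoint group. It is therefore \emph{of compact type}, that is, the direct sum of its centre and a compact semisimple algebra. A nilpotent operator which generates a bounded group is zero.

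\begin{defn}
A Lie algebra is \textit{\textbf{locally finite}} if its finitely generated subalgebras are finite dimensional. An element $e$ of a complex Lie algebra $\Lie$ is \textit{\textbf{extremal}} if $[e,[e,\Lie]]\subseteq\C e$. In particular, central elements are extremal.
\end{defn}

The following theorem is due to Cohen, Steinbach, Ushirobira and Wales \cite{csuw}, and builds on work of Zelmanov and Kostrikin.

\begin{thm}\label{extremal}
A complex Lie algebra generated by finitely many extremal elements is finite dimensional.
\end{thm}

The next lemma is the averaging argument of Day and Dixmier.

\begin{lem}\label{locfin}
Let $X$ be isomorphic to a Hilbert space and let $\f\subseteq\g$ be a locally finite subalgebra. Then the group generated by $\exp\f$ fixes a point of $C_G$.
\end{lem}

\begin{proof}
A finite dimensional subalgebra of $\f$ is of compact type, so its simply connected Lie group is the product of a compact group and a vector group. This group is amenable and acts continuously and affinely on $C_G$, so it has fixed points. The resulting fixed point sets form a downward directed family of non-empty compact sets.
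\end{proof}

\section{Spaces with small rotations}

In this chapter we show that a space with small rotations is isomorphic to a Hilbert space. We then describe its locally finite ideals and the size of its Lie algebra. Put
\[
U=\{g\in G:\|g-\id\|\leq 1/4\}.
\]
This set is invariant under inversion and conjugation.

\begin{defn}
The space $X$ has \textit{\textbf{small rotations}} if there is $\delta\in(0,1/2]$ such that $y\in Ux$ whenever $x,y\in S_X$ and $\|x-y\|<\delta$.
\end{defn}

Since $S_X$ is connected, the group generated by $U$ is then transitive on $S_X$. Ultrapowers of $X$ have small rotations with the same $\delta$.

The first proposition sharpens the uniform convexity and smoothness found in \cite{micro}. Estimates of this type are also the subject of \cite{cs2}, and we do not claim it as new.

\begin{prop}\label{hilbertian}
A space $X$ with small rotations is isomorphic to a Hilbert space. Moreover, there is $c>0$ such that
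\begin{equation}\label{convex}
1-f(y)\geq c\|x-y\|^2\qquad\text{whenever } \|x\|=\|y\|=\|f\|=f(x)=1.
\end{equation}
\end{prop}

\begin{proof}
Put $\Delta(x,v)=\|x+v\|+\|x-v\|-2\|x\|$ and
\[
\rho(s)=\sup\{\Delta(x,v):\|x\|=1,\ \|v\|\leq s\}.
\]
The function $\Delta(x,\cdot)$ is convex, non-negative and zero at $0$. So it increases along rays, and $\rho(s/2)\leq\rho(s)/2$.

Choose $x\in S_X$ and $\|v\|\leq s$ with $\Delta(x,v)\geq\frac34\rho(s)$. Let $\|y-x\|<\delta/2$ and $r=\|y\|\in[3/4,5/4]$. There is $g\in U$ with $gx=y/r$. As $rgv$ is the midpoint of $2rv$ and $2r(gv-v)$,
\[
2r\Delta(x,v)=2\Delta(y,rgv)\leq\Delta(y,3v)+r\rho(s/2).
\]
Hence $\Delta(y,3v)\geq\frac34\rho(s)$. Apply this to $y=x+3jv$ for $0\leq j<N=\lceil\delta/(6s)\rceil$. The sum of these second differences telescopes and is at most $6s$. Therefore $\rho(s)\leq48s^2/\delta$.

Thus $X$ is uniformly smooth of power type $2$. In particular it is reflexive, and each $x\in S_X$ has a unique norming functional $f_x$. The unit ball of a reflexive space has a strongly exposed point. By transitivity there is $\theta>0$ such that, for all $x,y\in S_X$, the inequality $f_x(y)>1-\theta$ implies $\|x-y\|<\delta$. So if $\|f_x-f_y\|<\theta$, then $y=gx$ and $f_y=f_x\circ g^{-1}$ for some $g\in U$. Every unit functional is of the form $f_x$, so $X^*$ has small rotations.

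It follows that $X^*$ is also uniformly smooth of power type $2$. Hence $X$ is uniformly convex of power type $2$, which gives \eqref{convex}, and $X$ has type $2$ and cotype $2$ (see \cite[Section 1.e]{lt}). By Kwapie\'n's theorem \cite{kwapien}, it is isomorphic to a Hilbert space.
\end{proof}

Next we show that a locally finite ideal either is very small or produces the fixed point we are looking for.

\begin{prop}\label{small}
Let $X$ have small rotations and suppose that it is not a Hilbert space. If $\f\subseteq\g$ is a locally finite subalgebra which is invariant under conjugation by $G$, then $\dim\f\leq4$ and every non-zero element of $\f$ is invertible.
\end{prop}

\begin{proof}
The group $F$ generated by $\exp\f$ is normal in $G$. By Lemma \ref{locfin} we may choose the inner product so that $F$ is orthogonal. For $x\neq0$ let $S(x)$ be the closed span of $Fx$. Then $S(gx)=gS(x)$ for $g\in G$.

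We claim that $S(y)=S(x)$ for every non-zero $y\in S(x)$. Suppose first that $x,y\in S_X$ and $\|x-y\|<\delta$, so that $y=gx$ with $g\in U$. Then $gS(x)=S(y)\subseteq S(x)$. The restriction of $g$ to $S(x)$ is within $1/4$ of the identity, so it is onto, and $S(y)=S(x)$. The claim follows because the sphere of $S(x)$ is connected, unless $S(x)$ is a line, in which case it is trivial.

Let $\mathcal R$ be the weakly closed real algebra generated by $F$. It is self-adjoint, contains $\f$, and preserves each $S(x)$. Suppose that it contains an orthogonal projection $p\neq0,\id$. For non-zero $x\in pX$ and $y\in(\id-p)X$, the space $S(x+y)$ contains $x$ and $y$. By the claim $S(x)=S(y)$. Varying $x$ and $y$, we see that this space is $X$, so by the claim again $F$ is irreducible.

Then $P^F$ consists of the positive scalars. As $F$ is normal, $G$ preserves $P^F$, and it acts there through a bounded homomorphism into $(0,\infty)$. So $G$ fixes $\id$, which contradicts Remark \ref{transfix}.

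Therefore all self-adjoint elements of $\mathcal R$ are scalars. In particular $b^*b$ and $bb^*$ are scalars for $b\in\mathcal R$, so $\mathcal R$ is a real normed division algebra. By the Gelfand-Mazur theorem its dimension is at most $4$.
\end{proof}

We do not know in advance that $\g$ itself acts transitively, but its normalizer
\[
\n=\{Z\in\B(X):[Z,\g]\subseteq\g\}
\]
does. Note that $\n$ is a closed subspace containing $\id$.

\begin{lem}\label{normalizer}
If $X$ has small rotations, then $\n x=X$ for every $x\neq0$.
\end{lem}

\begin{proof}
Let $g\in U$ and $Z=\log g$, so that $\|Z\|\leq1/3$. On $\B(X)$ we have $\|\Ad g-1\|\leq1/2$ and $\ad Z=\log\Ad g$. Since $\Ad g$ preserves $\g$, it follows that $Z\in\n$. The logarithmic series also gives $Z=\psi\,(g-\id)$ with $\|\psi-\id\|\leq1/6$.

Let $x,v\in S_X$, $s=\delta/3$ and $r=\|x+sv\|$. Choose $g\in U$ with $gx=(x+sv)/r$. Then $r(gx-x)=sv+(1-r)x$ has norm at most $2s$. The operator
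\[
Z'=\frac{rZ-(1-r)\id}{s}\in\n
\]
thus satisfies $\|Z'x-v\|\leq1/3$, and its norm is bounded independently of $v$. Repeating this with the remainder and summing a geometric series gives $v\in\n x$.
\end{proof}

Finally, we can make $\g$ as large as we like. The proof combines the classical arguments of Zassenhaus on commutators and of von Neumann on closed linear groups.

\begin{lem}\label{large}
Suppose that $X$ has small rotations, is not a Hilbert space, and has a finite dimensional Lie algebra $\g$. Then the Lie algebra of an ultrapower of $X$ is strictly larger than $\g$.
\end{lem}

\begin{proof}
Let $B$ be the closed ball of radius $1/2$ in $\g$, and let $K$ be the normal subgroup generated by $\exp\g$. Suppose that $\exp B$ is a neighbourhood of $\id$ in $G$. For $g\in U$ and $h\in G$ we have
\[
\|ghg^{-1}h^{-1}-\id\|\leq2\|g-\id\|\|h-\id\|\leq\tfrac12\|h-\id\|.
\]
So all sufficiently long iterated commutators of elements of $U$ lie in $K$, and $U$ generates a nilpotent subgroup of $G/K$. This subgroup acts on the compact convex set of $K$-fixed points in $C_G$, which is non-empty by Lemma \ref{locfin}. It has a fixed point there, contradicting Remark \ref{transfix}.

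Hence there are $g_n\in G\setminus\exp B$ with $g_n\to\id$. Choose $A_n\in B$ minimizing $r_n=\|g_n-e^{A_n}\|$. Then $0<r_n\to0$ and $A_n\to0$. The operators $Y_n=(e^{-A_n}g_n-\id)/r_n$ have norm one and define an operator $Y$ on the ultrapower along a free ultrafilter on $\mathbb N$. For $t>0$ the operator $e^{tY}$ is represented by the isometries $(\id+r_nY_n)^{\lfloor t/r_n\rfloor}$, so $Y$ lies in the Lie algebra of the ultrapower.

If $Y$ came from some $A\in\g$, then $\|g_n-e^{A_n}e^{r_nA}\|=o(r_n)$ along the ultrafilter. But $e^{A_n}e^{r_nA}\in\exp B$ for large $n$ by the Campbell-Hausdorff formula. This contradicts the choice of $A_n$.
\end{proof}

\section{Tripotents in the Lie algebra}

This chapter makes no use of transitivity. We assume only that $X$ is reflexive, so that $\B(X)$ is a dual space in which multiplication is separately weak$^*$ continuous.

We give the complexification $X_\C$ the $G$-invariant norm $\|u+iv\|=\sup_\theta\|u\cos\theta+v\sin\theta\|$. The complex Lie algebra $\Lie=\g+i\g$ is weak$^*$ closed in $\B(X_\C)$. For $Y\in\Lie$ put $Y^\sharp=-\overline Y$. This involution is conjugate linear and reverses brackets, and its fixed points form $i\g$.

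If $Y=Y^\sharp$, then $\ad Y$ is \emph{Hermitian} on $\Lie$, which means that $e^{it\ad Y}$ is an isometry for all real $t$. A Hermitian operator has real spectrum, and by Sinclair's theorem \cite{sinclair} its norm equals its spectral radius.

\begin{defn}
A \textit{\textbf{tripotent}} is a non-zero $e\in\Lie$ such that $h=[e,e^\sharp]$ satisfies $[h,e]=2e$. We write $\s(e)$ for the span of $e$, $e^\sharp$ and $h$. Two tripotents $e,e'$ are \textit{\textbf{orthogonal}} if $\s(e)$ and $\s(e')$ commute. A \textit{\textbf{frame}} of length $n$ consists of pairwise orthogonal tripotents $e_1,\dots,e_n$ such that $\ad(h_1+\dots+h_n)$ has no eigenvalue greater than $2$ on $\Lie$.
\end{defn}

For a tripotent $e$ we have $\s(e)\cong\mathfrak{sl}_2(\C)$ and $\s(e)\cap\g\cong\mathfrak{su}(2)$. The actions on $X_\C$ and $\Lie$ integrate to norm continuous representations of $SU(2)$. So $h$ is diagonalizable on these spaces with finitely many integer eigenvalues, and every vector lies in a finite dimensional submodule. We use the representation theory of $\mathfrak{sl}_2(\C)$ freely.

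\begin{lem}\label{nondeg}
If $a\in\Lie$ is such that $\ad a$ is nilpotent and $[[a,a^\sharp],a]=0$, then $a$ is central.
\end{lem}

\begin{proof}
The elements $a$, $a^\sharp$ and $[a,a^\sharp]$ span a nilpotent Lie algebra. Its real form in $\g$ is of compact type, hence abelian. So $\ad a$ and $\ad\overline a$ are commuting nilpotent operators. The real and imaginary parts of $a$ are then $\ad$-nilpotent elements of $\g$, and therefore central.
\end{proof}

\begin{defn}
A subspace $\T\subseteq\Lie$ is an \textit{\textbf{abelian inner ideal}} if $[\T,\T]=0$ and $[\T,[\T,\Lie]]\subseteq\T$.
\end{defn}

Every element $a$ of such a subspace satisfies $(\ad a)^3=0$. Conversely, if $(\ad a)^3=0$, then $[a,[a,\Lie]]$ is an abelian inner ideal, by a lemma of Benkart \cite{benkart}.

\begin{lem}\label{inner}
Let $\cc$ be an ideal of $\g$ which is not contained in the centre. Then $\cc+i\cc$ contains a non-zero weak$^*$ closed abelian inner ideal $\T$ of $\Lie$ without non-zero central elements.
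\end{lem}

\begin{proof}
Take a non-central $T\in i\cc$. The spectrum of $\ad T$ on $\Lie$ is real, symmetric about $0$, and different from $\{0\}$. We scale $T$ so that its maximum is $1$.

Let $\Lie(s)$ be the spectral subspace of the automorphism group $e^{it\ad T}$ corresponding to $[s,\infty)$, in the sense of Arveson \cite{arveson}. These subspaces are weak$^*$ closed and satisfy $[\Lie(s),\Lie(s')]\subseteq\Lie(s+s')$. Moreover $\Lie(-1)=\Lie$, $\Lie(s)\neq0$ for $s<1$, and $\Lie(s)=0$ for $s>1$. The operator $\ad T$ is invertible on $\Lie(1/2)$. So this subspace lies in $\cc+i\cc$ and contains no non-zero central element.

Choose $0\neq a\in\Lie(3/4)$. Then $(\ad a)^3\Lie\subseteq\Lie(5/4)=0$. Thus $[a,[a,\Lie]]$ is an abelian inner ideal contained in $\Lie(1/2)$, and it is non-zero by Lemma \ref{nondeg}. Let $\T$ be its weak$^*$ closure.
\end{proof}

Fix such a $\T$. By the Jacobi identity, the product
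\[
\{a,b,c\}=\tfrac12[[a,b^\sharp],c]
\]
makes $\T$ a Jordan triple system. It is symmetric and linear in $a$ and $c$, conjugate linear in $b$, and separately weak$^*$ continuous. The tripotents in $\T$ are the non-zero solutions of $\{e,e,e\}=e$.

Jordan triple systems are power associative \cite{loos}: the odd powers defined by $a^{(1)}=a$ and $a^{(k+2)}=\{a,a,a^{(k)}\}$ satisfy $\{a^{(i)},a^{(j)},a^{(k)}\}=a^{(i+j+k)}$.

\begin{lem}\label{calculus}
Let $\J\subseteq\T$ be a weak$^*$ closed subspace which is closed under the triple product, and let $0\neq a\in\J$. Then either $a$ is a positive multiple of a tripotent, or $\J$ contains two orthogonal tripotents.
\end{lem}

\begin{proof}
We first note that $\{e,e,e\}=-e$ is impossible for $e\neq0$. Indeed, $h=[e,e^\sharp]$ would be non-zero and satisfy $(\ad(e+e^\sharp))^2h=-4h$, whereas $\ad(e+e^\sharp)$ has real spectrum.

Let $E$ be the closed complex span of the odd powers of $a$, and let $D$ be the operator $\{a,a,\cdot\}$ on $E$. By power associativity, for $k\geq1$,
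\[
D^k=\tfrac14\ad(Y+Y^\sharp)|_E,\qquad\text{where } Y=[a^{(2k-1)},a^\sharp].
\]
So $p(D)$ is Hermitian for every real polynomial $p$. Its norm is therefore the maximum of $|p|$ on the spectrum $\sigma\subseteq\R$ of $D$. This defines $\varphi(D)$ for real continuous functions $\varphi$ on $\sigma$. Since $a$ is a cyclic vector, $a_\varphi=\varphi(D)a$ is non-zero when $\varphi\neq0$.

The bounded map $\varphi\mapsto a_\varphi\in\J$ extends to bounded real Borel functions, and the extension sends bounded pointwise limits to weak$^*$ limits. Writing $t$ for the identity function on $\sigma$, we have
\begin{equation}\label{odd}
\{a_\varphi,a_\chi,a_\psi\}=a_{t\varphi\chi\psi}.
\end{equation}
This holds for polynomials by power associativity, and in general by taking limits in one variable at a time.

If $0$ were an isolated point of $\sigma$, its indicator function would give a non-zero element of $\T$ with zero cube. Lemma \ref{nondeg} excludes this. So if $\sigma$ is a single point, this point is non-zero, and by the first paragraph $a$ is a positive multiple of a tripotent.

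Otherwise $\sigma$ contains two non-zero points. Choose disjoint neighbourhoods $B_1,B_2$ of them in $\sigma$, bounded away from $0$, on each of which $t$ has constant sign. Put $e_j=a_{\varphi_j}$ with $\varphi_j=|t|^{-1/2}1_{B_j}$. If $\psi\neq0$ is continuous and supported in $B_j$, then $\{e_j,e_j,a_\psi\}=\pm a_\psi$ by \eqref{odd}, so $e_j\neq0$. Also $\{e_j,e_j,e_j\}=\pm e_j$, so $e_j$ is a tripotent.

Finally, $[h_1,e_2]=0$ by \eqref{odd}, and $[e_1,e_2]=0$. So $e_2$ is a highest weight vector of weight zero for $\s(e_1)$, and it commutes with $\s(e_1)$. Applying $\sharp$, we see that $e_2^\sharp$ does too.
\end{proof}

\begin{prop}\label{frames}
Let $\cc$ be an ideal of $\g$ which is not contained in the centre. Then either $\cc+i\cc$ contains a tripotent which is extremal in $\Lie$, or there are frames of every length.
\end{prop}

\begin{proof}
Take $\T$ from Lemma \ref{inner}. By Lemma \ref{calculus} it contains tripotents, and we assume that none of them is extremal.

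For a tripotent $e\in\T$ we have $(\ad e)^3=0$, so the eigenvalues of $\ad h$ lie in $[-2,2]$. The eigenspace $\J(e)$ for the eigenvalue $2$ equals $[e,[e,\Lie]]$. It is contained in $\T$, is weak$^*$ closed, and is closed under the triple product. A sum of pairwise orthogonal tripotents of $\T$ is again a tripotent of $\T$, so any such family is a frame.

We claim that $\J(e)$ contains two orthogonal tripotents. If not, Lemma \ref{calculus} gives $\{a,a,a\}\in\R a$ for all $a\in\J(e)$. Put $a=e+tb$ with $b\in\J(e)$ and differentiate at $t=0$. Since $\{e,e,b\}=b$, we get $b+\{e,b,e\}\in\R e$. Replacing $b$ by $ib$ gives $b-\{e,b,e\}\in i\R e$. Hence $\J(e)=\C e$, and $e$ is extremal, contrary to our assumption.

Now let $e_1,\dots,e_n\in\T$ be pairwise orthogonal tripotents and let $j<n$. The space $\J(e_n)$ is an $\s(e_j)$-module. It has no positive weights, because $\ad(h_j+h_n)$ has no eigenvalue greater than $2$. So it is a trivial module. Replacing $e_n$ by two orthogonal tripotents of $\J(e_n)$ therefore gives a frame of length $n+1$ in $\T$.
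\end{proof}

\section{Generators of finite rank and the rotation theorem}

We now bring transitivity back. It first forces a long frame to act on $X$ in block diagonal form. The off-diagonal blocks of $\g$ then multiply like matrix entries, as in Jacobson's coordinatization of Jordan algebras, and this produces operators of finite rank.

\begin{lem}\label{blocks}
Suppose that $X$ has small rotations and that there is a frame of length $7$. Then there are non-zero idempotents $P_1,\dots,P_4\in\B(X)$ such that, for all $i\neq j$,
\[
P_iP_j=0\qquad\text{and}\qquad P_iZP_j+P_jZP_i\in\g\quad\text{for every } Z\in\n.
\]
\end{lem}

\begin{proof}
The commuting operators $h_1,\dots,h_7$ decompose $X_\C$, $\Lie$ and $\n+i\n$ into finitely many weight spaces, with weights in $\mathbb Z^7$. Each set of weights is invariant under changing the sign of any coordinate. By the definition of a frame, the weights $\alpha$ of $\Lie$ thus satisfy $\|\alpha\|_1\leq2$. Since $[h_i,\n]\subseteq\Lie$, the components of non-zero weight of an element of $\n$ lie in $\Lie$.

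Let $\lambda$ and $\mu$ be weights of $X_\C$. Choose $z$ of weight $\lambda$ with $x=z+\overline z\neq0$. The vector $\overline z$ has weight $-\lambda$. By Lemma \ref{normalizer} we have $(\n+i\n)x=X_\C$. So $\mu-\lambda$ or $\mu+\lambda$ is a weight of $\n+i\n$, and hence
\begin{equation}\label{weights}
\min(\|\mu-\lambda\|_1,\|\mu+\lambda\|_1)\leq2.
\end{equation}

Suppose that $\|\lambda\|_1\geq4$. We may assume $\lambda\geq0$, and we choose standard basis vectors $\varepsilon_i,\varepsilon_j$, possibly equal, with $\lambda-\varepsilon_i-\varepsilon_j\geq0$. Then $\mu=\lambda-2\varepsilon_i-2\varepsilon_j$ is a weight with $\|\mu-\lambda\|_1=4$ and $\|\mu+\lambda\|_1=2\|\lambda\|_1-4\geq4$. This contradicts \eqref{weights}, so all weights of $X_\C$ have norm at most $3$.

If some weight $\lambda$ has norm at least $2$, discard the indices in its support, of which there are at most three. The restriction of any weight $\mu$ to the remaining indices then has norm at most $1$. Indeed, otherwise \eqref{weights} would force $\mu=\pm\lambda$ on the support of $\lambda$, and so $\|\mu\|_1\geq4$.

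In either case we may keep four indices, say $1,\dots,4$, for which the only weights of $X_\C$ are $0$ and $\pm\varepsilon_i$. Since $\overline{h_i}=-h_i$, the operators $P_i=h_i^2$ are real. They are non-zero idempotents with $P_iP_j=0$. For $Z\in\n$, the real operator $P_iZP_j+P_jZP_i$ is the sum of the components of $Z$ of weights $\pm\varepsilon_i\pm\varepsilon_j$, so it belongs to $\g$.
\end{proof}

\begin{prop}\label{finiterank}
If $X$ has small rotations and there is a frame of length $7$, then $\g$ contains a non-zero operator of finite rank.
\end{prop}

\begin{proof}
Let $V_i=P_iX$. For $i\neq j$ let $\g_{ij}$ be the closed space of all $Y\in\g$ with $Y=P_iYP_j+P_jYP_i$, and put $\M_{ij}=P_i\g_{ij}P_j$. By Lemmas \ref{normalizer} and \ref{blocks},
\begin{equation}\label{onto}
\M_{ij}v=V_i\qquad\text{for every } 0\neq v\in V_j.
\end{equation}
If one block of $Y\in\g_{ij}$ vanishes, then $Y^2=0$ and so $Y=0$. Hence for $m\in\M_{ij}$ there is a unique $m^\circ\in\M_{ji}$ with $m-m^\circ\in\g$, and $m^{\circ\circ}=m$. For distinct $i,j,k$, $m\in\M_{ij}$ and $m'\in\M_{jk}$ we have $[m-m^\circ,m'-m'^\circ]=mm'-m'^\circ m^\circ$. Therefore
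\begin{equation}\label{multiply}
mm'\in\M_{ik}\qquad\text{and}\qquad(mm')^\circ=m'^\circ m^\circ.
\end{equation}

Fix a unit vector $x\in V_2$ with norming functional $f$. For $m,m'\in\M_{12}$ put $Y=m-m^\circ$, $Y'=m'-m'^\circ$ and
\[
\beta(mx,m'x)=f(m'^\circ mx)=-f(Y'Yx).
\]
The right hand side is symmetric in $Y$ and $Y'$, because $f([Y,Y']x)=0$. It depends on $Y$ only through $Yx=mx$, and so on $Y'$ only through $m'x$. By \eqref{onto}, $\beta$ is thus a well defined symmetric bilinear form on $V_1$. It is bounded, by the open mapping theorem for the surjection $\g_{12}\to V_1$, $Y\mapsto Yx$. Applying \eqref{convex} to $y=e^{tY}x$ and letting $t\to0$ gives $\beta(v,v)\geq2c\|v\|^2$. So $(V_1,\beta)$ is a real Hilbert space.

Let $d=m_1m_2m_3$ belong to $\M_{13}\M_{34}\M_{41}$ or to $\M_{14}\M_{43}\M_{31}$, and put $d^\circ=m_3^\circ m_2^\circ m_1^\circ$. Three applications of \eqref{multiply} show that $dm\in\M_{12}$ and $(dm)^\circ=m^\circ d^\circ$ for all $m\in\M_{12}$. The same holds for $d^\circ$ in place of $d$, so
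\[
\beta(dmx,m'x)=f(m'^\circ dmx)=f((d^\circ m')^\circ mx)=\beta(mx,d^\circ m'x).
\]
Thus $d^\circ$ is the adjoint $d^*$ of $d$ for $\beta$. The unital algebra $\mathcal D$ generated by these operators on $V_1$ is therefore self-adjoint, and
\begin{equation}\label{module}
dm-m^\circ d^*\in\g\qquad\text{for all } d\in\mathcal D,\ m\in\M_{12}.
\end{equation}
Since $\g$ is weakly closed, the double commutant theorem extends \eqref{module} to all $d\in\mathcal D''$.

By \eqref{onto} the algebra $\mathcal D$ is irreducible. So its commutant $\mathcal D'$ has no non-trivial orthogonal projections, and it is a real division algebra of dimension at most $4$. For $0\neq v\in V_1$, the orthogonal projection $p$ onto $\mathcal D'v$ has finite rank and lies in $\mathcal D''$. Choose $m\in\M_{12}$ with $mx=v$. Then $pm-m^\circ p$ is a non-zero element of $\g$ of finite rank.
\end{proof}

We can now prove the main result.

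\begin{thm}\label{main}
Let $X$ be a real or complex Banach space. Suppose that for some $x\in S_X$ the closure of
\[
\{gx: g\in G,\ \|g-\id\|\leq1/4\}
\]
is a neighbourhood of $x$ in $S_X$. Then $X$ is a Hilbert space.
\end{thm}

\begin{proof}
We have to prove the parallelogram law, so we may regard $X$ as a real space, of dimension at least two. Suppose that it is not a Hilbert space.

Choose $\delta\in(0,1/2]$ such that $\overline{Ux}$ contains all unit vectors at distance less than $\delta$ from $x$. As $U$ is invariant under conjugation, the same holds at every point of $Gx$, and then at every point of $\overline{Gx}$. So $\overline{Gx}$ is open and closed in $S_X$, and therefore equal to $S_X$. It follows that an ultrapower of $X$ along a free ultrafilter on $\mathbb N$ has small rotations.

Ultrapowers contain $X$, so they are not Hilbert spaces. By Lemma \ref{large}, after passing to an ultrapower finitely many times we may assume that $X$ has small rotations and that $\dim\g>20$. By Proposition \ref{hilbertian}, $X$ is reflexive.

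Let $\mathfrak F$ be the subalgebra of $\Lie$ generated by all extremal elements. It is locally finite by Theorem \ref{extremal}, and it is invariant under $G$ and under complex conjugation. So $\mathfrak F=\f+i\f$, where $\f=\mathfrak F\cap\g$, and Proposition \ref{small} gives $\dim\f\leq4$. Being $G$-invariant and finite dimensional, $\f$ is an ideal. It contains the centre of $\g$.

The centralizer $\cc$ of $\f$ in $\g$ is an ideal of codimension at most $16$. Hence it is not contained in $\f$, and so it is not contained in the centre. If $e\in\cc+i\cc$ were an extremal tripotent, then $e^\sharp$ would lie in $\mathfrak F$ and so commute with $e$, which is absurd. By Proposition \ref{frames} there is a frame of length $7$. By Proposition \ref{finiterank}, $\g$ contains a non-zero operator of finite rank.

The finite rank elements of $\g$ form a $G$-invariant locally finite subalgebra. By Proposition \ref{small} this subalgebra has dimension at most $4$ and its non-zero elements are invertible. So $X$ is finite dimensional and the subalgebra is all of $\g$. This contradicts $\dim\g>20$.
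\end{proof}

Recall from \cite{micro} that $X$ is micro-transitive if $Vx$ is a neighbourhood of $x$ in $S_X$ for every $x\in S_X$ and every norm neighbourhood $V$ of $\id$ in $G$. The question asked there is a special case of the theorem.

\begin{cor}
Every micro-transitive Banach space is a Hilbert space.
\end{cor}

The next corollary contains two more cases of Mazur's problem.

\begin{cor}
A Banach space $X$ is a Hilbert space if, for some $x\in S_X$, one of the following holds.
\begin{itemize}
\item There is a norm-separable set $\Sigma$ of isometries such that $\Sigma x$ is non-meagre in $S_X$, for instance equal to $S_X$.
\item The Lie algebra acts transitively at $x$, in the sense that $\g x+\R x=X$.
\end{itemize}
\end{cor}

\begin{proof}
Let $V=\{g\in G:\|g-\id\|\leq1/8\}$. In the first case $\Sigma$ is covered by countably many translates $gV$, so $\overline{Vx}$ has non-empty interior. This interior contains a point $gx$ with $g\in V$, and $g^{-1}V\subseteq U$. So $\overline{Ux}$ is a neighbourhood of $x$.

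In the second case the map $\g\times\R\to X$, $(A,t)\mapsto e^te^Ax$, has a surjective derivative at the origin. By Graves' theorem it is open there. Its values lie in $S_X$ only for $t=0$, so $Ux$ is a neighbourhood of $x$.
\end{proof}

We finish with the form that the theorem takes as a similarity result. The constant it gives is the smallest one allowed by the metric of $P$.

\begin{cor}
Let $H$ be a bounded group of operators on a Hilbert space $\h$. Suppose that for some $x\neq0$ the closure of
\[
\{thx: t>0,\ h\in H,\ \|h-\id\|\leq1/(4|H|)\}
\]
is a neighbourhood of $x$. Then $H$ is unitarizable and $\Sim(H)=|H|$. Equivalently,
\[
\dist(\id,P^H)=\tfrac12\diam(H\cdot\id).
\]
\end{cor}

\begin{proof}
The norm $N(u)=\sup_{h\in H}\|hu\|$ is $H$-invariant and satisfies $\|u\|\leq N(u)\leq|H|\|u\|$. For this norm, the elements $h$ in the statement are isometries within distance $1/4$ of the identity. If $t_nh_nx\to y$ and $N(y)=N(x)$, then $t_n\to1$. So Theorem \ref{main} applies, and $N$ is a Hilbert norm.

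Write $N(u)=\|su\|$ with $\id\leq s\leq|H|\id$. Then $sHs^{-1}$ is unitary, so $\Sim(H)\leq|H|$. The reverse inequality always holds, and \eqref{msformula} gives the last formula.
\end{proof}

\begin{rem}
Transitivity alone cannot replace the hypothesis of Theorem \ref{main}, since there are non-separable transitive $L^p$-spaces with $p\neq2$ (see \cite{cfr}). For separable spaces this is Mazur's original question. The theorem shows that in any counterexample the set $\{gx:\|g-\id\|\leq1/8\}$ is nowhere dense in the sphere for every $x$.
\end{rem}

\end{document}
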